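\documentclass[preprint,3p,times]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\QSet}{\sQ\text{-}\Set}
\newcommand{\RSet}{\sR\text{-}\Set}
\newcommand{\OmSet}{\Omega\text{-}\Set}
\newcommand{\ra}{\rightarrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\ld}{\backslash}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\sqleq}{\sqsubseteq}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
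\setlist[enumerate]{label={\rm(\arabic*)}}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Divisible quantales are quantales of real functions,\\ and $\mathsf{Q}\text{-}\mathbf{Set}$ determines $\mathsf{Q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every unital and divisible quantale $\mathsf{Q}$ is commutative and embeds, with all its joins, into a quantale of continuous $[0,1]$-valued functions multiplied by the {\L}ukasiewicz or the product t-norm. The part of this representation that is not two-valued is unique, and the divisible quantales whose multiplication preserves non-empty meets are exactly the solid quantales of such functions. As consequences, the category of $\mathsf{Q}$-sets determines $\mathsf{Q}$, and it has a Barr-type cover by Boolean-valued partial metric spaces.
\end{abstract}

\end{frontmatter}

\section{Introduction}

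Sets valued in a frame $\Omega$ form the topos $\OmSet$ of Higgs \cite{Higgs} and Fourman--Scott \cite{FS}. Three classical facts describe these categories. First, frames are precisely the subframes of complete Boolean algebras. Second, $\Omega$ can be recovered from $\OmSet$. Third, $\OmSet$ is comonadic over a category of Boolean-valued sets, which is the localic case of Barr's theorem \cite{Barr}.

To obtain a similar foundation for fuzzy sets, H{\"o}hle \cite{Hoehle1992} replaced $\Omega$ by a commutative, unital and divisible quantale $\sQ$, also called a \emph{GL-monoid}; see also \cite{HK,PZ}. This class contains frames, continuous t-norms, complete MV-algebras and the Lawvere quantale. Answering a question of Pu--Zhang \cite{PZ}, Hu--Shen \cite{HS} proved that the resulting category $\QSet$ is a topos only when $\sQ$ is a frame. Their theorem leaves the underlying problem untouched:

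\begin{ques}
What are the divisible quantales, and what are the categories $\QSet$ when they are not topoi?
\end{ques}

We show that each of the three facts has a counterpart. Complete Boolean algebras are replaced by \emph{standard quantales}, which consist of continuous $[0,1]$-valued functions on extremally disconnected spaces, multiplied pointwise by the {\L}ukasiewicz or the product t-norm. A subquantale is \emph{solid} if it contains, together with a function, every larger function with the same support. Our results are the following (see Theorems \ref{comm}, \ref{main}, \ref{unique}, \ref{rigid} and \ref{barr}):
\begin{itemize}
\item A unital quantale is divisible if, and only if, it embeds into a standard quantale in such a way that each implication $p\ra q$ agrees, on its own support, with the implication of functions. In particular, it is commutative. The embedding that we construct is unique apart from its two-valued part.
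\item The divisible quantales whose multiplication preserves non-empty meets are, up to isomorphism, exactly the solid subquantales of standard quantales. All the examples named above are of this kind.
\item For divisible quantales $\sQ$ and $\sQ'$, every equivalence $\QSet\simeq\sQ'\text{-}\Set$ of ordinary categories is induced by a unique isomorphism $\sQ\cong\sQ'$.
\item There is a faithful and conservative left adjoint from $\QSet$ to a category of Boolean-valued partial metric spaces. It is comonadic when the multiplication of $\sQ$ preserves non-empty meets.
\end{itemize}

The structure theorem is a common counterpart of the Mostert--Shields theorem on continuous t-norms \cite{MS} and the Maeda--Ogasawara theorem on vector lattices \cite{MO}. The version of the latter for lattice-ordered groups \cite{Bernau,CM} is an ingredient of our proof. The closest earlier results are due to Jipsen--Montagna \cite{JM2009,JM2010} (see also \cite{Fussner}). They classified the finite divisible quantales as poset products of finite MV-chains, and embedded commutative divisible residuated lattices into poset products of MV-chains. Our formula for the implication is modelled on theirs. However, their embeddings concern the finitary operations, and their chains need not be Archimedean, while a change of base for $\sQ$-sets requires all joins to be preserved.

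Commutativity theorems of the kind proved in Section \ref{sec-comm} go back to Iwasawa \cite{Iwasawa}. They were obtained by Bosbach \cite{Bosbach1,Bosbach2} in his work on complete and Archimedean divisibility semigroups, by Dvure{\v c}enskij \cite{Dvu} for complete pseudo MV-algebras, and by Jipsen--Montagna \cite{JM2006} in the finite case. We follow the classical route through an Archimedean property. The point is to derive it without distributivity over infinite meets, which may fail in a divisible quantale.

\section{Divisible quantales are commutative} \label{sec-comm}

By a \emph{quantale} we mean a monoid $\sQ$, with unit $1$, that is also a complete lattice, with bottom $0$, and whose multiplication preserves joins in each variable. \emph{Homomorphisms} and \emph{subquantales} respect the monoid structure and all joins. The residuals are given by
\[xy\leq z\iff y\leq x\ld z\iff x\leq z/y,\]
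so that $(xy)\ld z=y\ld(x\ld z)$ and $z/(xy)=(z/y)/x$. If $\sQ$ is commutative, we write $x\ra z$ for $x\ld z=z/x$.

A quantale is \emph{divisible} if $u\leq q$ implies that $u=qp=p'q$ for some $p,p'$. Then $1$ is the top element $\top$, since $1=\top p$ gives $\top=\top\top p\leq\top p=1$. Moreover,
\[x(x\ld y)=x\wedge y=(y/x)x,\]
which we use without comment. Unless otherwise stated, $\sQ$ denotes a divisible quantale. Each statement in this section has a left-right dual.

\begin{lem} \label{basic}
Let $e,x,y,z\in\sQ$.
\begin{enumerate}
\item If $ex=x$ and $y\leq x$, then $ey=y$.
\item If $y/x\leq x/y$, then $y\leq x$.
\item $x(y\wedge z)=xy\wedge xz$.
\item Every homomorphism $h$ between divisible quantales preserves binary meets.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), write $y=xp$. For (2), let $m=x\vee y$. Then $y/m=y/x$ and $x/m=x/y$, so $y=(y/m)m\leq(x/m)m=x$.

For (3) and (4), let $m=y\vee z$ and $d=(y\ld z)\vee(z\ld y)=(m\ld z)\vee(m\ld y)$, so that $md=m$. Since $c=xy\wedge xz\leq m$, the dual of (1) gives
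\[c=cd\leq xy(y\ld z)\vee xz(z\ld y)=x(y\wedge z).\]
In the same way, $c'=hy\wedge hz$ satisfies $c'=c'\,hd\leq h(y(y\ld z))\vee h(z(z\ld y))=h(y\wedge z)$.
\end{proof}

\begin{lem} \label{square}
If $s^2/s=s$, then $s\ld s^2=s$.
\end{lem}

\begin{proof}
Let $c=s\ld s^2$ and $d=s/c$. Then $c,d\geq s$, $sc=s^2$ and $dc=s$. From $s\leq s^2/c\leq s^2/s=s$ we obtain
\[s/d=(s^2/c)/d=s^2/(dc)=s.\]
Thus $sd=s$, whence $d\ld c=(sd)\ld s^2=c$ and $c\wedge d=dc=s$. Therefore
\[c/d=(c\wedge d)/d=s\leq d\leq d/c.\]
By Lemma \ref{basic}(2) we have $c\leq d$, and so $c=c\wedge d=s$.
\end{proof}

\begin{prop} \label{arch}
For $a,x\in\sQ$, the conditions
\[xa=a,\qquad ax=a,\qquad a\leq x^n\ \text{for all}\ n\]
are equivalent. When they hold, we say that $x$ \emph{fixes} $a$.
\end{prop}

\begin{proof}
Each of the first two conditions implies the third, so by duality it suffices to derive the first from the third. Let $b=xa$ and $t=b/a$. Then $t\geq x$ and $ta=b$. We claim that
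\begin{equation} \label{tn}
t^nc=a\implies b/c=t^{n+1}.
\end{equation}
This is clear for $n=0$. For $n\geq 1$, the inductive hypothesis applied to $tc$ gives $(b/c)/t=b/(tc)=t^n$. Thus $b/c\leq t^n\leq t$, and $b/c=((b/c)/t)t=t^{n+1}$.

Since $a\leq t^n$, an element $c$ as in \eqref{tn} exists, and the computation above shows that $t^{n+1}/t=t^n$ for all $n\geq 1$. Hence $t^{2n}/t^n=t^n$, and $t^n\ld t^{2n}=t^n$ by Lemma \ref{square}. For $m=\bw_nt^n$ it follows that $t\ld m\leq t^n\ld t^{2n}=t^n$ for all $n\geq 1$. So $t\ld m=m$, and $tm=m$. As $a\leq m$, we conclude that $xa=ta=a$.
\end{proof}

We need two known facts about \emph{integral} residuated lattices, i.e., those whose unit is the top element.

\begin{prop} \label{known} (See \cite[Chapter 3]{GJKO} and \cite{Dvu}.)
Let $L$ be a bounded integral residuated lattice.
\begin{enumerate}
\item Let $K\subseteq L$ be a submonoid and an upper set, such that $x\ld y\in K\iff y/x\in K$. Then there is a quotient residuated lattice $L/K$ in which $[x]\leq[y]\iff x\ld y\in K$.
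\item If $L$ satisfies $(x/y)\ld x=x\vee y=x/(y\ld x)$, then $L$ is a pseudo MV-algebra. If it is also complete, then it is commutative.
\end{enumerate}
\end{prop}

\begin{thm} \label{comm}
Every divisible quantale is commutative.
\end{thm}

\begin{proof}
Fix $c\in\sQ$. The set $L=\{x\mid x\geq c\}$, with the product $xy\vee c$, is a bounded integral residuated lattice with the same residuals as $\sQ$. Let $K$ be the set of elements that fix $c$; it is a submonoid and an upper set of $L$. For $x,y\in L$, the elements $e=x\ld y$ and $e'=y/x$ satisfy $xe=e'x$. If $e\in K$, then
\[(e')^n\geq(e')^nx=xe^n\geq ce^n=c,\]
so $e'\in K$ by Proposition \ref{arch}. The converse is dual. Thus $L/K$ exists. Note that
\begin{equation} \label{cancel}
zx=zy\geq c\quad\text{or}\quad xz=yz\geq c\quad\implies\quad[x]=[y].
\end{equation}
Indeed, in the first case $zx(x\ld y)=zx\wedge zy=zx$, so $x\ld y$ fixes $c$, and so does $y\ld x$. The second case is dual.

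For $x,y\in L$ and $z=x/y$ we have $z(x\vee y)=x=z(z\ld x)$. By \eqref{cancel} and duality, $L/K$ is a pseudo MV-algebra.

Moreover, $L/K$ is complete. Let $x=\bv_ix_i$ be a non-empty join of elements of $L$, and suppose that $[x_i]\leq[y]$ for all $i$. Write $c=zx$. Since $x_i\ld y$ fixes $zx_i\leq c$, we have
\[zx_i=z(x_i\wedge y)\leq z(x\wedge y)=c(x\ld y).\]
Taking joins gives $c\leq c(x\ld y)$, i.e., $[x]\leq[y]$. So $[x]$ is the join of the $[x_i]$. Hence $L/K$ is commutative.

Finally, let $x,y\in\sQ$, and apply the above to $c=xy$. By commutativity and \eqref{cancel}, $[y\ld c]=[c/y]=[x]$. Thus $e=(y\ld c)\ld x$ fixes $c$, and $xy=ce=y(y\ld c)e\leq yx$. By symmetry, $xy=yx$.
\end{proof}

\section{Standard quantales and valuations}

The \emph{basic chains} are the following quantales:
\begin{itemize}
\item $[0,1]$ and $\{0,\frac{1}{n},\dots,1\}$ $(n\geq 1)$, with the {\L}ukasiewicz t-norm $\max\{0,a+b-1\}$;
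\item $[0,1]$ and $\{2^{-k}\mid k\geq 0\}\cup\{0\}$, with the usual product.
\end{itemize}
We write each of these multiplications as juxtaposition. Basic chains are divisible, satisfy $\lim_n a^n=0$ for $a<1$, and obey the \emph{cancellation law}
\[ab=ab'>0\implies b=b'.\]

A \emph{Stonean space} is a compact Hausdorff space in which open sets have open closures. A \emph{standard quantale} is a product
\[\sR=\prod_{i\in I}C(W_i,A_i),\]
where $C(W_i,A_i)$ consists of the continuous functions from a Stonean space $W_i$ to a basic chain $A_i$. We regard its elements as functions on the disjoint union $W$ of the $W_i$, called the \emph{space} of $\sR$. The abbreviation ``a.e.'' means ``outside a meagre set''; continuous functions that agree a.e. are equal.

We use the following familiar properties (cf. \cite{GJ}). Products, finite meets and finite joins in $\sR$ are pointwise. Arbitrary joins and meets, and the implication $\Ra$ of $\sR$, are pointwise a.e. In particular, $\sR$ is divisible. For a clopen $Y\subseteq W$, the restriction $\sR|Y$ is standard, and $\sR\cong\prod_l\sR|Y_l$ whenever the $Y_l$ are disjoint clopen sets with dense union.

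Each $f\in\sR$ determines two clopen sets
\[S(f)=\overline{\{f>0\}}\quad\text{and}\quad D(f)=\overline{\{0<f<1\}},\]
and $f=1$ on $S(f)\setminus D(f)$. We identify the \emph{support} $S(f)$ with its characteristic function.

\begin{defn}
Let $\sR$ be a standard quantale. A homomorphism $h\colon\sQ\to\sR$ from a commutative quantale is a \emph{valuation} if
\begin{enumerate}[label=(V\arabic*)]
\item for all $u\in\sQ$ and $g\in\sR$ with $g\geq hu$, there exists $x\in\sQ$ with $hx=g$ on $S(hu)$;
\item for all $p,q\in\sQ$, the functions $h(p\ra q)$ and $hp\Ra hq$ agree on $S(h(p\ra q))$.
\end{enumerate}
An injective valuation is a \emph{representation}. A subquantale $\sQ\subseteq\sR$ is \emph{solid} if
\[u\in\sQ\quad\text{and}\quad u\leq g\leq S(u)\implies g\in\sQ.\]
\end{defn}

\begin{lem} \label{riesz}
If $f^n\leq g$ in $\sR$, where $n\geq 1$, then $g$ is a product of $n$ elements above $f$. Hence, a solid subquantale containing $f$ contains every $g$ with $f^n\leq g\leq S(f)$.
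\end{lem}

\begin{proof}
For $g'=g\vee f^{n-1}$ we have $g=g'(g'\Ra g)$ and $(g'\Ra g)\geq f$, so the first claim follows by induction. For the second, take the meet of each factor with $S(f)$.
\end{proof}

For $b\in\sQ$, let
\[j_bx=(x\ra b)\ra b\quad\text{and}\quad M_b=\{x\ra b\mid x\in\sQ\}.\]
Then $j_b$ is a quantic nucleus with image $M_b$. Thus $M_b$ is closed under meets and under each $x\ra(-)$. It is a quantale with product $j_b(xy)$ and bottom $b$, its implication is that of $\sQ$, and $j_b\colon\sQ\to M_b$ is a homomorphism. Being divisible and satisfying the law of double negation, $M_b$ is a complete MV-algebra \cite{Hoehle1995}.

The first half of the next proof is the Glivenko property of hoops (cf. \cite{CT}).

\begin{lem} \label{regular}
If $x\geq b$ and $t^2\leq x\leq t$ for some $t\in M_b$, then $x\in M_b$.
\end{lem}

\begin{proof}
Let $z=j_bx$, $d=z\ra x$ and $s=x\ra b=z\ra b$. Then $dz=x$, $s\leq d$ and $d\ra s=(dz)\ra b=s$, so $d$ fixes $s$. Since $d\geq x$, we have $d\ra b\leq s$. Hence $d\ra b=d(d\ra b)=b$.

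Writing $t=y\ra b$, we obtain $d\ra t=y\ra(d\ra b)=t$. Also $t\leq t\ra d$, because $t^2\leq x\leq d$. So $t\leq d$ by Lemma \ref{basic}(2), and $t=d(d\ra t)=dt$. As $z\leq t$, it follows that $x=dz=z$.
\end{proof}

\begin{prop} \label{lgroups} (See \cite{Mundici,Jakubik} for {\rm(1)}, and \cite{Bernau,CM} for {\rm(2)}.)
\begin{enumerate}
\item Every MV-algebra is isomorphic to an interval $[0,c]$, with the reversed order and the product $(f+g)\wedge c$, in an abelian lattice-ordered group $G$ with strong unit $c$. Isomorphisms of such intervals extend to the groups. If the MV-algebra is complete, then $G$ is Dedekind complete.
\item For every Dedekind complete lattice-ordered group $G$, there are a Stonean space $W$ and a clopen set $W_d\subseteq W$ with the following property: $G$ is isomorphic to an order-dense convex sublattice subgroup of the group of continuous functions $W\to[-\infty,\infty]$ that are finite a.e. on $W$ and integer-valued a.e. on $W_d$.
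\end{enumerate}
\end{prop}

\begin{prop} \label{tower}
Let $a\in\sQ$, and write $a_k=a^{2^k}$ for $k\geq 0$. Then $M_{a_k}\subseteq M_{a_{k+1}}$, and there is a homomorphism $h=h_a$ from $\sQ$ to a standard quantale such that
\begin{enumerate}
\item $ha<1$ a.e.;
\item $h$ restricts to an order isomorphism $M_{a_k}\to\{f\mid f\geq ha_k\}$;
\item $hx\leq hy\iff x\leq y$, for all $x\in\sQ$ and $y\in M_{a_k}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $M_k=M_{a_k}$ and $j_k=j_{a_k}$. Lemma \ref{regular}, with $b=a_{k+1}$, $x=a_k$ and $t=j_{k+1}a_k$, shows that $a_k\in M_{k+1}$. Hence $M_k\subseteq M_{k+1}$. By the MV-identity $(x\ra y)\ra y=x\vee y$, the element $j_kx$ is the join of $j_{k+1}x$ and $a_k$ in $M_{k+1}$. In particular, $M_k$ is the part of $M_{k+1}$ above $a_k$.

Write $M_{k+1}$ additively as $[0,c_{k+1}]$, as in Proposition \ref{lgroups}(1). Since $a_k^2=a_{k+1}$, the element $c$ corresponding to $a_k$ satisfies $c\leq c_{k+1}\leq 2c$. So $c$ is a strong unit, and $[0,c]$ is the MV-algebra $M_k$. We may therefore identify all the $M_k$ with intervals $[0,c_k]$ in a single Dedekind complete group $G$, where $c_0\leq c_1\leq\cdots$ and
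\[j_kx=j_{k+1}x\wedge c_k.\]

Represent $G$ as in Proposition \ref{lgroups}(2), and let $c_\infty=\sup_kc_k$ in $C(W,[0,\infty])$. Put
\[\sR=\{f\in C(W,[0,\infty])\mid f\leq c_\infty,\ f(W_d)\subseteq\mathbb{N}\cup\{\infty\}\},\]
with the reversed order and the product $(f+g)\wedge c_\infty$. Since $G$ is convex, the maps $f\mapsto f\wedge c_k$ are homomorphisms $\sR\to M_k$. They identify $\sR$ with the inverse limit of the $M_k$, a compatible sequence corresponding to its supremum. Thus $hx=\sup_kj_kx$ defines a homomorphism with $hx\wedge c_k=j_kx$, which is the inclusion on each $M_k$. This gives (2) and (3). For (1), note that $ha=c_0$, which is positive a.e. because it is a strong unit of an order-dense subgroup.

It remains to see that $\sR$ is standard. Choose disjoint clopen sets with dense union in $W$, each of one of the following kinds:
\begin{itemize}
\item a subset of $W_d$ on which $c_\infty$ is a constant $n\geq 1$, or a subset of $W\setminus W_d$ on which $0<c_\infty<\infty$;
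\item a subset of $W_d$ or of $W\setminus W_d$ on which $c_\infty=\infty$.
\end{itemize}
The map $f\mapsto 1-f/c_\infty$ in the first case, and $f\mapsto 2^{-f}$ in the second, identifies the corresponding factor of $\sR$ with a quantale of continuous functions into a basic chain.
\end{proof}

Fix one $h_a$ for each $a\in\sQ$. A \emph{chart} of $\sQ$ is the composite of some $h_a$ with the restriction to a non-empty clopen subset of its space.

\begin{lem} \label{kernel}
Let $h$ be a chart, and let $Y$ be a clopen subset of its space. Then there exists $t\in\sQ$ such that $ht<1$ a.e. on $Y$ and, for all $p\in\sQ$,
\[hp=0\ \text{on}\ Y\iff t\ \text{fixes}\ p.\]
\end{lem}

\begin{proof}
We may assume that $h=h_a$. Let $t_k\in M_{a_k}$ be the element whose image is $ha_k$ on $Y$ and $1$ elsewhere. Lemma \ref{regular}, with $b=a_{k+1}$, $x=t_k^2$ and $t=t_k$, gives $t_k^2\in M_{a_{k+1}}$. Since $h(t_k^2)=ht_{k+1}$, we have $t_k^2=t_{k+1}$. Now $hp=0$ on $Y$ if, and only if, $hp\leq ht_k$ for all $k$; that is, $p\leq t_0^{2^k}$ for all $k$. By Proposition \ref{arch}, we may take $t=t_0$.
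\end{proof}

\begin{prop} \label{chart}
Every chart is a valuation.
\end{prop}

\begin{proof}
Again we may assume that $h=h_a$.

For (V1), let $g\geq hu$, and let $Y_k$ be the interior of $\{hu\geq ha_k\}$. These sets are clopen and cover $S(hu)$ up to a meagre set. Let $f_k$ be $g\Ra hu$ on $Y_k$ and $1$ elsewhere. Then $f_k\geq ha_k\vee hu$, so $f_k=hs_k$ for some $s_k$, and we may replace $s_k$ by $s_k\vee u$. Put $x_k=s_k\ra u$, so that $f_k\,hx_k=hu$. By cancellation, $hx_k=g$ on $S(hu)\cap Y_k$ and $hx_k=hu$ on $S(hu)\setminus Y_k$. Hence $x=\bv_kx_k$ satisfies $hx=g$ on $S(hu)$.

For (V2), let $r=p\ra q$, $S=S(hr)$ and $g=hp\Ra hq$. As $g\geq hr$, there exists $x$ with $hx=g$ on $S$. Put $p'=px$ and $r'=p'\ra q$. Since $xr'\leq r$, it suffices to prove that $hr'=1$ on $S$.

On $S$ we have $hp'\leq hq$, and thus $hp'\,hr'=hp'\wedge hq=hp'$. By cancellation, $hr'=1$ on $S\cap S(hp')$. For $Y=S\setminus S(hp')$, take $t$ as in Lemma \ref{kernel}. Then $s=t\vee r'$ fixes $p'$, so $s\ra r'=r'$ and $sr'=r'$. Since $Y\subseteq S\subseteq S(hr')$, cancellation gives $ht\vee hr'=1$ on $Y$. But $ht<1$ a.e. on $Y$, so $hr'=1$ on $Y$.
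\end{proof}

\section{The structure of divisible quantales}

For a homomorphism $h\colon\sQ\to\sR$ and a clopen subset $Y$ of the space of $\sR$, put
\[K_h(Y)=\{x\in\sQ\mid hx=1\ \text{on}\ Y\}.\]
Two charts $h,h'$ \emph{overlap} if $K_h(Y)=K_{h'}(Y')$ for some non-empty clopen sets $Y,Y'$. By Zorn's lemma, there is a maximal family $(h_i\colon\sQ\to\sR_i)_{i\in I}$ of pairwise non-overlapping charts. Every chart then overlaps some $h_i$. Let
\begin{equation} \label{v-def}
v=(h_i)_{i\in I}\colon\sQ\to\prod_{i\in I}\sR_i.
\end{equation}

\begin{lem} \label{v-valuation}
$v$ is a valuation.
\end{lem}

\begin{proof}
(V2) holds componentwise. For (V1), fix $u\in\sQ$ and put $D_i=D(h_iu)$. Consider the quantale
\[T_i=\{f\in\sR_i|D_i\mid f\geq h_iu\}\]
with the product $fg\vee h_iu$. By cancellation, $(f\Ra h_iu)\Ra h_iu=f$ for $f\in T_i$. By (V2), $h_i(x\ra y)=h_ix\Ra h_iy$ on $D_i$ whenever $x,y\geq u$. Hence $h_i(j_ux)=h_ix\vee h_iu$ on $D_i$ for all $x\in\sQ$. It follows that
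\[\pi_i\colon M_u\to T_i,\quad\pi_ix=h_ix|D_i\]
preserves joins, products and implications, and therefore all meets. It is surjective by (V1) for $h_i$.

Let $e_i$ be the least element of $M_u$ with $\pi_ie_i=1$. It is idempotent in $M_u$, so that
\begin{equation} \label{pi}
\pi_ix\leq\pi_iy\iff e_i\leq x\ra y\iff e_i\wedge x\leq y.
\end{equation}
We claim that $e_i\wedge e_l=u$ for $i\neq l$. Otherwise, let $e=e_i\wedge e_l$. By \eqref{pi}, $\pi_ie$ is an idempotent of $T_i$ other than the bottom. So it equals $1$ on a non-empty clopen set $Y\subseteq D_i$, and $h_iu$ elsewhere. As $h_iu<1$ a.e. on $Y$, we have
\[x\in K_{h_i}(Y)\iff\pi_ie\leq\pi_i(j_ux)\iff e\leq j_ux\]
for all $x\in\sQ$. The last condition is symmetric in $i$ and $l$, so $h_i$ and $h_l$ overlap, a contradiction.

Now let $g\geq vu$. Choose $x_i\in M_u$ with $\pi_ix_i=g|D_i$, and form $x=u\vee\bv_i(e_i\wedge x_i)$ in $\sQ$. By the claim, $\pi_l(e_i\wedge x_i)=\pi_lu$ for $l\neq i$. Thus $vx=g$ on every $D_i$. On the rest of $S(vu)$, both functions equal $1$.
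\end{proof}

\begin{lem} \label{v-injective}
$v$ is injective.
\end{lem}

\begin{proof}
Suppose that $w\not\leq u$. Put $t=w\ra u\neq 1$, and let $h$ be the homomorphism given by Proposition \ref{tower} for $a=t$. We find $i$ with $h_iw\not\leq h_iu$.

First, suppose that $D(hr)\neq\varnothing$ for some $r\in M_t$, say $r=x\ra t=(xw)\ra u$. The restriction of $h$ to $D(hr)$ overlaps some $h_i$, so $K_h(Y)=K_{h_i}(Y')$ with $\varnothing\neq Y\subseteq D(hr)$. This set does not contain $r$, but by cancellation it contains every element that fixes $r$. If $h_ir$ took only the values $0$ and $1$, it would vanish on a non-empty clopen subset of $Y'$. Lemma \ref{kernel} would then yield an element outside $K_{h_i}(Y')$ that fixes $r$, which is impossible. So $0<h_ir<1$ somewhere. By (V2), $h_i(xw)\not\leq h_iu$, and hence $h_iw\not\leq h_iu$.

Second, suppose that $D(hr)=\varnothing$ for all $r\in M_t$. By Proposition \ref{tower}, $ht=0$, all functions in the codomain of $h$ are $\{0,1\}$-valued, and $t\leq t^2$. Hence $w\not\leq t$, for otherwise $w=wt\leq u$. Thus $hw\neq 0$, while $hu\leq ht=0$. The restriction of $h$ to $S(hw)$ overlaps some $h_i$, and the common set $K_h(Y)=K_{h_i}(Y')$ contains $w$ but not $u$. Therefore $h_iw\not\leq h_iu$.
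\end{proof}

We say that a quantale has \emph{continuous multiplication} if its multiplication preserves non-empty meets in each variable.

\begin{thm} \label{main}
Let $\sQ$ be an arbitrary quantale.
\begin{enumerate}
\item $\sQ$ is divisible if, and only if, it is commutative and has a representation.
\item $\sQ$ is divisible and has continuous multiplication if, and only if, it is isomorphic to a solid subquantale of a standard quantale.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The necessity follows from Theorem \ref{comm} and Lemmas \ref{v-valuation} and \ref{v-injective}. Conversely, let $v$ be a representation, and let $u\leq q$. Since $v$ is an order embedding, $u\leq q\ra u$. By (V2), the function $v(q(q\ra u))\leq vu$ equals $vu$ on $S(vu)$. So $q(q\ra u)=u$.

(2) Let $\sQ\subseteq\sR$ be solid. If $u\leq q$ in $\sQ$, then $p=(q\Ra u)\wedge S(u)$ lies in $\sQ$, and $qp=u$. Next, let $c\in\sQ$ be a lower bound of a non-empty family $(xy_l)_l$, where $x,y_l\in\sQ$. The element $g=S(c)\wedge\bw_ly_l$, computed in $\sR$, lies between $c$ and $S(c)$. So $g$ is a lower bound of the $y_l$ in $\sQ$, and $c\leq xg$. Thus the multiplication is continuous.

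Conversely, let $\sQ$ be divisible with continuous multiplication. We may assume that $\sQ$ is non-trivial, and we show that the image of \eqref{v-def} is solid. Let $u\in\sQ$. For each $i$, apply Lemma \ref{kernel} to the complement of $S(h_iu)$ to obtain $t_i$, and put $e=\bw_{i,n}t_i^n$. Each $t_i$ fixes $u$, so $u\leq e$. Each $t_i$ also fixes $e$, so $ve$ vanishes outside $S(vu)$, and
\[e^2=\bw_{i,n}t_i^ne=e.\]
Hence $ve=S(vu)$. Now, if $vu\leq g\leq S(vu)$ and $x$ is given by (V1), then $g=v(xe)$.
\end{proof}

For a representation $v\colon\sQ\to\sR$, let $W_v$ be the closure of $\bigcup_{u\in\sQ}D(vu)$. Outside $W_v$, the map $v$ is just a homomorphism into a complete Boolean algebra. On $W_v$, it is determined by $\sQ$:

\begin{thm} \label{unique}
For any representations $v\colon\sQ\to\sR$ and $v'\colon\sQ\to\sR'$, there is an isomorphism $\sR|W_v\cong\sR'|W_{v'}$ commuting with $v$ and $v'$.
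\end{thm}

\begin{proof}
Call a non-empty clopen set \emph{small} if it is contained in some $D(vu)$ or $D(v'u)$. For small sets $Y,Z$ in either space, write $Y\sim Z$ if the corresponding restrictions are isomorphic compatibly with the maps from $\sQ$. Such an isomorphism matches idempotents, so it relates each non-empty clopen subset of $Y$ to one of $Z$.

{\bf Step 1.} Every small set in one space is related to a small set in the other. Let $Y\subseteq D(vu)$ be small. For $x,y\geq u$, (V2), cancellation and injectivity give
\[vx\leq vy\ \text{on}\ D(vu)\iff v(x\ra y)=1\ \text{on}\ S(vu)\iff x\ra y\ \text{fixes}\ u.\]
The last condition does not mention $v$. By (V1), the assignment $vx\mapsto v'x$ therefore defines an isomorphism from the lattice of functions above $vu$ on $D(vu)$ to the lattice of functions above $v'u$ on $D(v'u)$. The complemented elements of these lattices correspond to clopen subsets. Hence there is a non-empty clopen $Y'\subseteq D(v'u)$ with $K_v(Y)=K_{v'}(Y')$.

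For arbitrary $x,y\in\sQ$ we have
\[vx\leq vy\ \text{on}\ Y\iff(x\wedge u^n)\ra(y\vee u^{n+1})\in K_v(Y)\ \text{for all}\ n\geq 0.\]
Indeed, (V2) applies to these implications because they lie above $u$. Moreover, at a point where $0<vu<1$ and $vx>0$, there is an $n$ with $(vu)^{n+1}<vx\leq(vu)^n$.

Thus $vx|Y\mapsto v'x|Y'$ is an isomorphism between the two images of $\sQ$. By (V1) and Lemma \ref{riesz}, the first image contains $P_n=\{f\in\sR|Y\mid f\geq(vu)^n\}$. Give $P_n$ the product $fg\vee(vu)^n$. Since $(vu)^n$ tends to $0$ a.e. on $Y$, the maps $f\mapsto f\vee(vu)^n$ identify $\sR|Y$ with the inverse limit of the $P_n$. The same holds for $v'$, so $Y\sim Y'$.

{\bf Step 2.} Disjoint small sets $Y,Z$ in the same space are not related. Suppose that $Y\sim Z$ and $Y\subseteq D(vu)$. The condition ``$0<f<1$ a.e.'' says that $0$ is the only idempotent below $f$ and $1$ is the only idempotent above $f$, so it is preserved by isomorphisms. Hence $Z\subseteq D(vu)$. By (V1), some $vx$ equals $1$ on $Y$ and $vu$ on $Z$, which contradicts $Y\sim Z$.

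{\bf Step 3.} Take a maximal disjoint family $(Y_l)$ of small subsets of $W_v$, and choose $Y_l'\subseteq W_{v'}$ with $Y_l\sim Y_l'$. The $Y_l'$ are disjoint by Step 2. Suppose that a small $Z'\subseteq W_{v'}$ misses all of them. A set $Z\subseteq W_v$ with $Z\sim Z'$ meets some $Y_l$, and then $Z\cap Y_l$ is related both to a subset of $Z'$ and to a subset of $Y_l'$. This contradicts Step 2. So both families have dense union, and
\[\sR|W_v\cong\prod_l\sR|Y_l\cong\prod_l\sR'|Y_l'\cong\sR'|W_{v'}.\qedhere\]
\end{proof}

\begin{exmp} \label{examples}
\begin{enumerate}
\item If all the chains are $\{0,1\}$, then every subquantale is solid. These are the subframes of complete Boolean algebras.
\item Let $(A_i)$ be a family of basic chains indexed by a poset. The elements $f\in\prod_iA_i$ such that $f(i)>0$ implies $f(l)=1$ for all $l>i$ form a solid subquantale. This is the poset product of \cite{JM2009,JM2010}.
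\item The following quantales are solid for the usual product: the functions $f\colon T\to[0,1]$ on a topological space $T$ for which $\{f>0\}$ is open; the ideals of a Dedekind domain that is not a field, via their $\mathfrak{p}$-adic valuations; and $\{e^{-f}\mid 0\leq f\in L^1(\mathbb{R})\}\cup\{0\}$.
\item On $\{0\}\cup[\frac12,1]$, put $\frac12\cdot\frac12=0$, and let $xy=x\wedge y$ in all other cases. This quantale is divisible, but multiplication by $\frac12$ does not preserve the meet of $(\frac12,1]$. So the two classes in Theorem \ref{main} are different.
\end{enumerate}
\end{exmp}

\section{$\QSet$ determines $\sQ$}

For $a,b\leq q$ in $\sQ$, put $a\circ_qb=a(q\ra b)$. This equals $ap$ for any $p$ with $b=qp$, so homomorphisms of divisible quantales preserve these operations. They are the compositions of a quantaloid whose objects are the elements of $\sQ$, and whose arrows from $p$ to $q$ are the elements below $p\wedge q$ \cite{HK,PZ}.

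A \emph{$\sQ$-set} is a set $X$ with a symmetric map $\al\colon X\times X\to\sQ$ satisfying
\[\al(x,y)\leq|x|\quad\text{and}\quad\al(x,y)\circ_{|y|}\al(y,z)\leq\al(x,z),\]
where $|x|=\al(x,x)$ is the \emph{type} of $x$. A \emph{functor} $f\colon(X,\al)\to(Y,\be)$ is a type-preserving map with $\al(x,x')\leq\be(fx,fx')$; it is \emph{fully faithful} if equality always holds. A \emph{singleton} of type $r$ is a map $\mu\colon X\to\sQ$ such that
\[\mu(x)\leq r\wedge|x|,\quad\mu(x)\circ_{|x|}\al(x,y)\leq\mu(y),\quad\mu(x)\circ_r\mu(y)\leq\al(x,y),\quad r=\bv_{x\in X}\mu(x)\circ_{|x|}\mu(x).\]
We call $X$ \emph{complete} if every singleton is $\al(x,-)$ for a unique $x$. By \cite[Proposition 5.7]{PZ}, the category $\QSet$ of $\sQ$-sets and left adjoint distributors is equivalent to the category of complete $\sQ$-sets and functors. We identify the two.

Following \cite{HS}, write $p\sqleq q$ if $p\leq q$ and $p\circ_qp=p$, and let $C_q=\{p\mid p\sqleq q\}$.

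\begin{prop} \label{facts} (See \cite{PZ} and \cite[Sections 2--4]{HS}.)
\begin{enumerate}
\item Complete $\sQ$-sets are reflective among $\sQ$-sets and functors. The reflection $\widehat{X}$ consists of the singletons, with $\widehat{\al}(\mu,\lambda)=\bv_x\mu(x)\circ_{|x|}\lambda(x)$. The unit is fully faithful, and the reflector preserves fully faithful functors.
\item The terminal object of $\QSet$ is $\mathbf{1}=(\sQ,\wedge)$. The equalizer of $f,g$ is $\{x\mid fx=gx\}$, with the induced structure.
\item $(C_q,\wedge)$ is the completion of a point of type $q$. So morphisms $C_q\to X$ correspond to elements of type $q$.
\item If $X$ is complete, $x\in X$ and $p\sqleq|x|$, then there is a unique $x_p\in X$ of type $p$ with $\al(x_p,-)=\al(x,-)\wedge p$.
\item If $p,p'\sqleq q$, then $p\wedge p'\sqleq p$.
\end{enumerate}
\end{prop}

By (3), the monomorphisms of $\QSet$ are the injective functors. Note also that if $U\subseteq X$ are both complete, where $U$ has the induced structure, then
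\begin{equation} \label{closed}
x\in U\iff|x|=\bv_{s\in U}\al(x,s)\circ_{|s|}\al(s,x).
\end{equation}
Indeed, the equality says that $\al(x,-)$ restricts to a singleton of type $|x|$ on $U$. Its representative $s$ satisfies $\al(x,s)=|x|=|s|$, whence $x=s$.

\begin{lem} \label{regmono}
The regular monomorphisms of $\QSet$ are precisely the fully faithful functors.
\end{lem}

\begin{proof}
Equalizers are fully faithful. Conversely, let $U\subseteq X$ be as above. Take two copies of $X$, and give a pair $x,y$ from different copies the value $\bv_{s\in U}\al(x,s)\circ_{|s|}\al(s,y)$. This defines a $\sQ$-set. By \eqref{closed}, $U$ is the equalizer of the two functors from $X$ to its completion.
\end{proof}

\begin{lem} \label{Cq}
An object $U$ of $\QSet$ is isomorphic to some $C_q$ if, and only if, $V\to\mathbf{1}$ is a regular monomorphism for every monomorphism $V\to U$.
\end{lem}

\begin{proof}
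Let $V\to C_q$ be monic, and let $x,y\in V$. Then $r=|x|\wedge|y|$ satisfies $r\sqleq|x|,|y|$. The elements $x_r,y_r$ have the same image in $C_q$, so they are equal. Hence $\al(x,y)\geq\al(x_r,y)=\al(y_r,y)=r$, and $V\to\mathbf{1}$ is fully faithful.

Conversely, suppose that $U$ has the stated property. We may assume that $U\subseteq(\sQ,\wedge)$. Let $p,q\in U$, and let $Z$ be the $\sQ$-set with two elements, of types $p$ and $q$, whose mutual value is
\[m=(p\wedge q)\circ_{p\vee q}(p\wedge q).\]

We claim that a singleton $(a,b)$ on $Z$ is determined by its type $r$. Let $v$ be a representation of $\sQ$. The defining conditions of a singleton on $Z$ are finitary, so they persist when we apply $v$ and evaluate at a point. Thus it suffices to prove the claim in a basic chain. There, $r=0$ forces $a=b=0$. If $r=a\circ_pa>0$, then $a=r$, so $a=p$ by cancellation, and
\[m=a\circ_pm\leq b=a\circ_rb\leq m.\]
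Hence $r=p$ and $(a,b)=(p,m)$. In the remaining case, $r=q$ and $(a,b)=(m,q)$. As $m=p$ when $p=q$, the claim follows.

Therefore $\widehat{Z}\to U$ is monic. So $\widehat{Z}\to\mathbf{1}$ is fully faithful, which means that $m=p\wedge q$. By cancellation, $vp$ and $vq$ agree wherever both are non-zero. For $n=\bv U$, it follows that $vn=vp$ on $S(vp)$, and hence $p\sqleq n$, for every $p\in U$. On the other hand, $\mu(p)=p$ defines a singleton of type $n$ on $U$, so $n\in U$. By Proposition \ref{facts}(4), $U=C_n$.
\end{proof}

\begin{thm} \label{rigid}
Let $\sQ$ and $\sQ'$ be divisible quantales. Every equivalence $\Phi\colon\QSet\to\sQ'\text{-}\Set$ is naturally isomorphic to $(X,\al)\mapsto(X,\phi\al)$ for a unique isomorphism of quantales $\phi\colon\sQ\to\sQ'$.
\end{thm}

\begin{proof}
Since $C_p\cong C_q$ only when $p=q$, Lemma \ref{Cq} yields a unique bijection $\phi\colon\sQ\to\sQ'$ with $\Phi C_q\cong C_{\phi q}$. By Proposition \ref{facts}(3), we obtain bijections $X\to\Phi X$, $x\mapsto\overline{x}$, natural in $X$, with $|\overline{x}|=\phi|x|$. We write $\al$ for the structure of each $\sQ$-set or $\sQ'$-set.

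First, let $x,y\in X$ and $x',y'\in X'$, with $|x|=|x'|$ and $|y|=|y'|$. Then $\al(x,y)\leq\al(x',y')$ if, and only if, some regular subobject of $X$ containing $x,y$ admits a morphism to $X'$ sending $x,y$ to $x',y'$. This follows from Lemma \ref{regmono}; for the necessity, take the completion of $\{x,y\}$. The latter condition is preserved and reflected by $\Phi$. Moreover, every $u\leq p\wedge q$ occurs as the value of a pair of types $p,q$. Hence there are order isomorphisms
\[\phi_{p,q}\colon\{u\mid u\leq p\wedge q\}\to\{u'\mid u'\leq\phi p\wedge\phi q\}\quad\text{with}\quad\al(\overline{x},\overline{y})=\phi_{|x|,|y|}\al(x,y).\]

Second, these maps preserve composition. Indeed, for $u\leq p\wedge q$ and $w\leq q\wedge r$, consider all triples $x,y,z$ of types $p,q,r$ in complete $\sQ$-sets such that $\al(x,y)=u$ and $\al(y,z)=w$. The least possible value of $\al(x,z)$ is $u\circ_qw$, attained in the completion of a three-element $\sQ$-set.

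Third, for $e\in\sQ$ define $\delta_e(q)=(e\wedge q)\circ_q(q\wedge e)$. Since the $\phi_{p,q}$ preserve top elements and composition, we have $\phi_{e,e}\delta_e=\delta_{\phi e}\phi$. The map $\delta_e$ retracts $\sQ$ onto $\{q\mid q\leq e\}$, so it is injective exactly when $e=1$. Therefore $\phi 1=1$ and $\phi=\phi_{1,1}$, which is an isomorphism of quantales.

Finally, each $u\leq p\wedge q$ equals the composite $p\circ_pu\circ_qq$, regarded as an arrow from $1$ to $1$. Applying the above maps gives $\phi u=\phi_{p,q}u$, as desired.
\end{proof}

\begin{rem}
The theorem of Hu--Shen can be read off from Lemma \ref{Cq}. In a topos all monomorphisms are regular, so $\mathbf{1}\cong C_q$ for some $q$. This forces $q=1$ and $p\sqleq 1$ for all $p$; that is, $\sQ$ is a frame. In terms of Theorem \ref{unique}, the obstruction to $\QSet$ being a topos is the invariant $\sR|W_v$.
\end{rem}

\section{$\QSet$ is covered by Boolean-valued metric spaces}

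Let $A$ be a basic chain. If $A$ is $[0,1]$ with the usual product, then $-\log\al$ turns an $A$-set into a partial pseudometric space in the sense of Matthews \cite{Matthews}, with infinite distances allowed. The other chains give the bounded and the integer-valued variants. For a Stonean space $W$, the quantale $C(W,A)$ is the version of $A$ in the Boolean-valued universe over the clopen subsets of $W$ (cf. \cite{Takeuti}). We therefore refer to $\sR$-sets, for standard $\sR$, as \emph{Boolean-valued partial metric spaces}.

Identify $\sQ$ with its image in $\sR$ under \eqref{v-def}. It is closed under binary meets by Lemma \ref{basic}(4). Every complete $\sQ$-set $X$ is an $\sR$-set, and as such it has a completion $\widetilde{X}\supseteq X$. This defines a functor
\[v^*\colon\QSet\to\RSet,\quad X\mapsto\widetilde{X}.\]

\begin{lem} \label{adjoint}
$v^*$ is faithful and conservative, and it has a right adjoint.
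\end{lem}

\begin{proof}
Faithfulness follows from $X\subseteq\widetilde{X}$. If $\widetilde{f}$ is invertible, then $f$ is fully faithful. It is also surjective by \eqref{closed}, since the join occurring there is the same in $\sQ$ and in $\sR$.

Let $\sigma g$ denote the largest element of $\sQ$ below $g\in\sR$. For a complete $\sR$-set $(Y,\be)$, the set $v_*Y=\{y\in Y\mid|y|\in\sQ\}$ is a $\sQ$-set under $\sigma\be$. For any $\sQ$-set $X$, functors $X\to v_*Y$ correspond to functors $X\to Y$ of $\sR$-sets, and hence to functors $\widetilde{X}\to Y$. It remains to see that $v_*Y$ is complete. The inclusion $v_*Y\to Y$ extends to the completion of $v_*Y$ over $\sR$, which contains its completion over $\sQ$. So the reflection unit of $v_*Y$ has a retraction, and is therefore invertible.
\end{proof}

\begin{lem} \label{split}
If $\sQ\subseteq\sR$ is solid, then $v^*$ preserves the equalizer of every pair $f,g\colon(X,\al)\to(Y,\be)$ for which $\widetilde{f},\widetilde{g}$ have a split equalizer.
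\end{lem}

\begin{proof}
Let $E\subseteq\widetilde{X}$ be the equalizer of $\widetilde{f},\widetilde{g}$, so that $E\cap X$ is the equalizer of $f,g$. The splitting provides a functor $t\colon\widetilde{Y}\to\widetilde{X}$ such that $t\widetilde{f}$ is the identity and $r=t\widetilde{g}$ takes values in $E$. For $x\in X$, put $u_x=\be(fx,gx)\in\sQ$. Applying $t$ gives $u_x\leq\al(x,rx)$.

{\bf Step 1.} For each $x\in X$, there exists $y_x\in E\cap X$ with $|y_x|\leq|x|$ and $\al(x,y_x)\geq u_x$.

Write $u=u_x$ and $p=|x|\wedge S(u)$. Then $p\in\sQ$ by solidity, and $p\sqleq|x|$. The element $y=(rx)_p$ lies in $E$, and $\al(x,y)\geq u$. Fix $z\in X$, and consider
\[w=\bv_{z'\in X}u\wedge\al(x,z')\wedge\al(z',z)\in\sQ.\]
Since joins in $\sR$ are pointwise a.e., taking cubes preserves joins. Hence
\[w^3\leq\bv_{z'\in X}\al(y,x)\,\al(x,z')\,\al(z',z)\leq\al(y,z).\]
On the other hand, $p=\bv_{z'\in X}\al(y,z')$, and $m=u\wedge\al(y,z)$ lies below $\al(x,y)$ and $\al(z,y)$. Thus
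\[m=\bv_{z'\in X}m\circ_p\al(y,z')\leq w.\]
As $\al(y,z)\leq S(u)$, the functions $m$ and $\al(y,z)$ have the same support. Therefore $w^3\leq\al(y,z)\leq S(w)$, and $\al(y,z)\in\sQ$ by Lemma \ref{riesz}. So $\al(y,-)$ is a singleton on the $\sQ$-set $X$. It follows that $y\in X$, and we put $y_x=y$.

{\bf Step 2.} $E$ is the completion of $E\cap X$ over $\sR$.

Let $e\in E$ have type $q$, and put $s_x=\al(e,x)\circ_{|x|}\al(x,e)$ for $x\in X$, so that $\bv_xs_x=q$. Since $\widetilde{f}e=\widetilde{g}e$, we have $u_x\geq\al(x,e)\circ_q\al(e,x)$, and consequently
\[\al(e,y_x)\geq\al(e,x)\circ_{|x|}u_x\geq s_x\circ_q\al(e,x).\]
Using $|y_x|\leq|x|$, we obtain
\[\al(e,y_x)\circ_{|y_x|}\al(y_x,e)\geq\al(e,y_x)\circ_{|x|}\al(y_x,e)\geq s_x\circ_qs_x\circ_qs_x.\]
Computing pointwise a.e., we see that the join of the right-hand sides is $q$. By \eqref{closed}, $e$ belongs to the completion of $E\cap X$.
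\end{proof}

\begin{thm} \label{barr}
For every divisible quantale $\sQ$, there are a standard quantale $\sR$ and a faithful and conservative left adjoint $v^*\colon\QSet\to\RSet$. If $\sQ$ has continuous multiplication, then $v^*$ is comonadic.
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{adjoint}. If the multiplication is continuous, then the image of \eqref{v-def} is solid by the proof of Theorem \ref{main}(2). The second assertion now follows from Lemma \ref{split} and the dual of Beck's theorem \cite[Section VI.7]{MacLane}.
\end{proof}

\begin{rem}
Continuity of the multiplication enters Theorem \ref{barr} only through Step 1 of Lemma \ref{split}. We do not know whether $v^*$ is comonadic for every divisible quantale. Theorems \ref{comm}, \ref{main}(1), \ref{unique} and \ref{rigid} require no such hypothesis.
\end{rem}

\end{document}
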